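\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\usepackage{mathtools}

\title{The Exact Maximum Number of Distinct Squares in Long Circular Words}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Distinct Squares in Long Circular Words}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\word}[1]{\texttt{#1}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
A square is a word made of two equal nonempty halves.
Let $\CS(n)$ be the largest number of distinct squares that the rotations
of a word of length $n$ can contain.
Charalampopoulos et al.\ (CPM 2026) showed that $\CS(n)\ge 3n/2-O(\sqrt n)$
for infinitely many $n$.
Hamai (2026) proved that $\CS(n)\le 3n/2$ and asked whether a term of
order $\sqrt n$ can be subtracted.
We determine $\CS(n)$ exactly for all sufficiently large $n$.
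Our formula gives $\CS(n)=3n/2-c_n\sqrt n-n^{1/4+o(1)}$, where
$c_n=\sqrt{8/3}$ if $3$ divides $n$ and $c_n=\sqrt{14/3}$ otherwise.
We also prove that a linear word of length $n$ has at most $n-\sqrt n/24$
distinct squares. The maximum for linear words is therefore
$n-\Theta(\sqrt n)$, where only $n-\Omega(\log n)$ was known as an upper bound.
Both results rest on a bound for the length of Lyndon roots, obtained by
applying the critical factorisation theorem to circuits in Rauzy graphs.
\end{abstract}
\clearpage

\section{Introduction}

The simplest repetitions in a word are its \emph{squares}, the factors $xx$
with $x$ nonempty. How large can their number be when equal squares are
counted once? Fraenkel and Simpson~\cite{fs} placed the maximum for words
of length $n$ between $n-O(\sqrt n)$ and $2n$, and conjectured that it is
below $n$. Brlek and Li~\cite{bl} confirmed this by counting independent
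circuits in Rauzy graphs. Their bound is $n-\sigma$ for a word with $\sigma$
distinct letters.

The second-order term has remained open. Brlek and Li~\cite{bl-log} proved
the upper bound $n-\Theta(\log n)$ and conjectured
$\lceil n+1-\sqrt n-\log_2\sqrt n\,\rceil$. Tomita, Guo, and I~\cite{tgi}
classified the circuits by Lyndon words and obtained
$n-\sigma-\log_2n+O(\log(\sigma+\log n))$.

\paragraph*{Circular words.}
Let $[w]$ be the set of rotations of a word $w$, and let $S([w])$ be the
number of distinct squares that occur in at least one of them.
The maximum of $S([w])$ over all words of length $n$, on any alphabet,
is denoted by $\CS(n)$.

Amit and Gawrychowski~\cite{ag} introduced this problem, with the upper bound
$3.14n$ and examples having about $5n/4$ squares.
Charalampopoulos et al.~\cite{circular} lowered the upper bound to
$\lceil9n/5\rceil$ and used Fibonacci words to reach $3n/2-O(\sqrt n)$
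for infinitely many $n$. After the bound $5n/3$ of Li and Song~\cite{ls},
Hamai~\cite{hamai} found the leading coefficient by proving
$S([w])\le\lfloor3(n-\sigma)/2\rfloor$.
That paper asks whether $\CS(n)\le3n/2-\Omega(\sqrt n)$, and notes that
the analogous question for linear words is open too.

\paragraph*{Our results.}
We answer both questions, and for long circular words we find the exact maximum.
Write $\|x\|_N$ for the distance from $x$ to the nearest multiple of $N$.
For coprime integers $\alpha>\beta\ge0$, define $E(1,0)=0$ and
\begin{equation}\label{eq:E}
 E(\alpha,\beta)=\Bigl\lfloor\frac\alpha\beta\Bigr\rfloor
 +\frac{\|\alpha-\beta-1\|_{2\beta}-1}{2}+E(\beta,\alpha\bmod\beta)
 \qquad(\beta\ge1).
\end{equation}

\begin{theorem}\label{thm:main}
Put $\kappa=2$ and $a_p=n/3$ if $3\mid n$, and put $\kappa=7/2$ and
$a_p=(n+p)/3$ otherwise. For all sufficiently large $n$,
\[
 \CS(n)=\frac{3n-5}{2}-\min_p\bigl(\kappa p+E(a_p,p)\bigr),
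\]
where $p$ ranges over the integers with $2\le p\le\sqrt n$ for which $a_p$
is an integer coprime to $p$. Every word attaining the maximum is binary and
primitive. Moreover,
\[
 \CS(n)=\frac{3n}{2}-c_n\sqrt n-n^{1/4+o(1)},\qquad
 c_n=\begin{cases}\sqrt{8/3}&\text{if }3\mid n,\\
                  \sqrt{14/3}&\text{otherwise.}\end{cases}
\]
\end{theorem}

In particular $\CS$ is not monotone, since $\CS(3t+1)<\CS(3t)$ for large $t$.
The same argument replaces the term $3\sigma/2$ in Hamai's bound by a term
of order $\sqrt{\sigma n}$.

\begin{theorem}\label{thm:alphabet}
Every word $w$ of length $n\ge1$ with $\sigma$ distinct letters satisfies
\[
 S([w])\le\frac{3n}{2}-\sqrt{\frac{8(\sigma-1)n}{3}}+O(\sigma).
\]
\end{theorem}

For linear words, we show that the construction of Fraenkel and Simpson
has the optimal order in its second term.

\begin{theorem}\label{thm:linear}
A linear word of length $n\ge1$ has at most $n-\sqrt n/24$ distinct squares.
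\end{theorem}

\paragraph*{Proof overview.}
We start from the charging of squares to circuits in~\cite{bl,tgi} and from
the weights of~\cite{hamai}, and study the words for which these counts lose
little. In such a word, short circuits span the cycle space of almost every
Rauzy graph, and no long factor has exponent much above three.
The new ingredient is that these two properties force all Lyndon roots to be
short (Proposition~\ref{prop:short}). Each root wastes one circuit, so
Theorem~\ref{thm:linear} follows.
For circular words, we deduce that a word with almost $3n/2$ squares
consists of three nearly equal blocks with a common short period
(Proposition~\ref{prop:structure}). We then count the squares in these
words and optimise the period (Section~\ref{sec:proof}).
The extremal words are built from standard Sturmian words, a family that
includes the Fibonacci words used in~\cite{circular}.

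\section{Preliminaries}
\subsection{Words and circular factors}

Positions are numbered from $0$, and $T[i,j)$ is the factor of $T$ on
positions $i,\ldots,j-1$. For a nonempty word $z$, the bi-infinite word
$z^\Z$ repeats $z$ and satisfies $z^\Z[0,|z|)=z$.
A word is \emph{primitive} if it is not a proper power. A \emph{Lyndon word}
is a primitive word that is lexicographically least among its rotations.
Each square is a power of a rotation of a unique Lyndon word, its
\emph{Lyndon root}.

A \emph{border} is a nonempty proper prefix that is also a suffix.
Lyndon words are unbordered, and an unbordered word has no period smaller
than its length, so its occurrences cannot overlap. The shortest border of
a bordered word has at most half its length~\cite{lothaire}.
We use the theorem of Fine and Wilf~\cite{fw}: a word of length at least
$p+q-1$ with periods $p$ and $q$ has period $\gcd(p,q)$.

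A square of half-length $g$ is \emph{centred} at position $c$ of $T$ if
$T[c-g,c)=T[c,c+g)$. Let $f$ have least period $\pi$. A position $0<c<|f|$ is
\emph{critical} if, in every bi-infinite word $T$ with $T[0,|f|)=f$, all
squares centred at $c$ have half-length at least $\pi$.

\begin{theorem}[Critical factorisation \cite{cv,duval}; see also \cite{cp}]\label{thm:cft}
A word $f$ of least period $\pi\ge2$ has a critical position $c<\pi$ and,
symmetrically, a critical position $c>|f|-\pi$.
\end{theorem}

When discussing $[w]$, we put $n=|w|$ and $W=w^\Z$, and let $m$ be the least
period of $W$. The squares of $[w]$ are the squares of $W$ of length at
most $n$. All implied constants in the paper are absolute.

\subsection{Rauzy graphs}\label{sec:rauzy}

Let $T$ be a finite word or the word $W$. The \emph{Rauzy graph}
$\Gamma_T(\ell)$ of order $\ell$ has the length-$\ell$ factors of $T$ as
vertices. Each factor of length $\ell+1$ is an arc from its prefix to its
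suffix. A walk with $j$ arcs spells a word of length $\ell+j$.
A \emph{circuit} is a nonempty closed walk, and it is \emph{elementary}
if it repeats no vertex.

Let $P_\ell$ be the number of vertices, and put $d_\ell=P_{\ell+1}-P_\ell$.
The \emph{cycle space} consists of the real vectors on the arcs that satisfy
flow conservation. We identify a circuit with its vector of arc multiplicities.
For $0\le\ell<|T|$ the graph is connected, so its cycle space has dimension
$d_\ell+1$~\cite{berge}.

For $T=W$ we use the following facts from~\cite[Section~2.2]{hamai}.
The graph is strongly connected, so $d_\ell\ge0$ is the sum of
$\operatorname{outdeg}(v)-1$ over its vertices. We have
$\sum_{\ell\ge0}d_\ell=m-1$. If $d_\ell=0$, the graph is one elementary
circuit of length $m$. Hence the orders with $d_\ell>0$ form an initial
interval $[0,\ell^*]$.

If $d_\ell=1$, then $\Gamma_W(\ell)$ has one vertex of indegree two and one
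of outdegree two. It is the union of its two elementary circuits, which meet
in a path from the first of these vertices to the second.
When the two vertices coincide, we call the graph a \emph{figure eight}
and the two circuits its \emph{loops}.

\section{Counting squares by their roots}\label{sec:roots}

\subsection{Circuits associated with a root}

A nonempty word $z$ is \emph{present} at order $\ell$ if every factor of
$z^\Z$ of length $\ell+1$ occurs in $T$. Reading one period of $z^\Z$ then
gives a circuit $C_z(\ell)$ of length $|z|$. Every circuit has this form,
where $z$ lists the first letters of its arcs. Presence at one order implies
presence at all lower orders. If $T$ contains a factor of $z^\Z$ of length
$\lambda\ge|z|$, then $z$ is present at order $\lambda-|z|$.

A \emph{root} of $T$ is a Lyndon word $z$ that is present at order $|z|-1$.
For $T=W$ we also require $|z|<m$. Put $p_z=|z|$, let $M_z$ be the last order
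at which $z$ is present, and put $K_z=M_z-p_z+1\ge0$.
For $T=W$ we have $M_z\le\ell^*$. The circuit $C_z(\ell)$ is elementary for
$p_z\le\ell\le M_z$, because the rotations of $z$ are distinct.

Let $s_z$ be the number of distinct squares with Lyndon root $z$, counted in
$T$ if $T$ is finite and in $[w]$ if $T=W$. For $K\ge0$, define
\[
 \phi(p,K)=\sum_{j\ge0}\min\bigl\{p,\max\{0,K-2jp\}\bigr\}.
\]
This function is nondecreasing in $K$, equals $K$ for $K\le p$, and satisfies
\begin{equation}\label{eq:phi}
 \phi(p,K)=\frac{K+p-\|K-p\|_{2p}}2\le K,\qquad
 K-\phi(p,K)\ge\min\{K-p,p\}.
\end{equation}
The next lemma restates a count from~\cite{tgi,hamai}.

\begin{lemma}[Squares with a fixed root]\label{lem:count}
Every root satisfies $s_z\le\phi(p_z,K_z)$. In particular,
\begin{equation}\label{eq:slack}
 2(K_z-s_z)\ge\max\{0,K_z-p_z\}.
\end{equation}
We have $s_z=\phi(p_z,K_z)$ if $T$ contains a factor of $z^\Z$ of length
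$M_z+p_z$, provided that this length is at most $n$ when $T=W$.
\end{lemma}

\begin{proof}
Put $p=p_z$ and assume $s_z>0$. Suppose that the longest squares counted by
$s_z$ have length $2rp$ and that there are $t$ of them. Then $s_z\le(r-1)p+t$.
These squares start at $t$ residues modulo $p$ in $z^\Z$, and every position
is at most $p-t$ steps after such a residue. So all factors of $z^\Z$ of length
$2rp-(p-t)$ occur in $T$. This gives $K_z\ge2(r-1)p+t$, and hence
$\phi(p,K_z)\ge(r-1)p+t$.
Conversely, a factor of $z^\Z$ of length $M_z+p=K_z+2p-1$ contains
$\min\{p,\max\{0,K_z-2jp\}\}$ distinct squares of length $2(j+1)p$.
\end{proof}

A circuit $C_y(\ell)$ is \emph{small} if $y$ is a root with
$p_y-1\le\ell\le M_y$. Small circuits are known to be
independent~\cite{bl,bl-log,tgi}. We need this in a more precise form.

\begin{lemma}[Arcs that cannot cancel]\label{lem:private}
In a linear combination of small circuits of order $\ell$, let $y$ be a longest
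root with nonzero coefficient. Every arc of $C_y(\ell)$ that contains an
unbordered rotation of $y$ has a nonzero coordinate in the combination.
In particular, the small circuits are linearly independent.
\end{lemma}

\begin{proof}
Such an arc has no period below $p_y$. If it lies on $C_x(\ell)$ with
$p_x\le p_y$, then $p_x=p_y$ and the arc begins with a rotation of both words,
so $x=y$. At least one such arc exists, since $y$ is unbordered.
\end{proof}

An order is \emph{spanned} if its small circuits span the cycle space.

\subsection{Bounding the length of a root}

\begin{proposition}[Roots are short]\label{prop:short}
Let $z_0$ be a root of $T$ and let $D\ge1$ be an integer. Suppose that
\begin{enumerate}
\item $M_x\le2p_x+D$ for every root $x$ shorter than $z_0$, and
\item any $D$ consecutive orders in $[0,p_{z_0}-2]$ include a spanned order.
\end{enumerate}
Then $p_{z_0}\le470D$.
\end{proposition}

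Throughout this subsection we assume these hypotheses and consider only roots
of length at most $p_{z_0}$. For roots $z$ and $y$ we write $Z=z^\Z$ and $Y=y^\Z$.

\begin{lemma}[Periodic factors]\label{lem:periodic}
If $z$ is a root and $Z$ has a factor of length $\lambda$ with period $g<p_z$,
then $\lambda\le3g+D$.
\end{lemma}

\begin{proof}
Assume $\lambda>3g$. The factor occurs in $x^\Z$ for a Lyndon word $x$ with
$|x|\le g$. Since $z$ is primitive, the theorem of Fine and Wilf gives
$\lambda-|x|+1\le p_z$. All factors of $x^\Z$ of length $\lambda-|x|+1$ occur
in $Z$. They are no longer than $z$, so they occur in $T$. Thus $x$ is a root
and $\lambda-|x|\le M_x\le2|x|+D$.
\end{proof}

Let $y$ be a root of length $q$. A position $c$ is a \emph{cut} of $Y$ if
$Y[c,c+q)$ is unbordered. Position $0$ is a cut. At a position that is not a
cut, the shortest border gives a centred square of half-length at most $q/2$.
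We call $y$ \emph{narrow} if $\|c-c'\|_q\le3D$ for all cuts $c,c'$.

\begin{lemma}[The parent of a root]\label{lem:parent}
Let $z$ be a root of length $p>24D$. There are a narrow root $y$ of length $q$,
with $p/2<q<p$, and an integer $h\ge\max\{0,p-q-D\}$ such that $Y[-h,q+h)$
occurs in $Z$. We call $y$ a \emph{parent} of $z$.
\end{lemma}

\begin{proof}
Choose $N$ with $p-D\le N<p$ such that the order $N-1$ is spanned.
Express $C_z(N-1)$ in terms of small circuits, and let $y$ be a longest root
that is used. Put $q=p_y\le N$ and $h=N-q$. By Lemma~\ref{lem:private},
for every cut $c$ of $Y$, each of the \emph{windows}
\[
 Y[c-t,c-t+N),\qquad0\le t\le h,
\]
occurs in $Z$. Also $N-1\le M_y\le2q+D$, so $p\le2q+3D<3q$.

We first show that $p<2q$. Otherwise $e=p-2q$ lies in $[0,3D]$, and
$h\ge p/2-D>11D$. The unbordered word $y$ occurs at most twice per period of
$Z$. So at least half of the $h+1$ windows for $c=0$ occur around the same
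occurrence of $y$. Together they form a factor of $Z$ with period $q$ and length
$\lambda\ge N+(h-1)/2>p+4D$. If $e=0$, this contradicts the primitivity of $z$.
If $e>0$, then $Z[j]=Z[j+2q]=Z[j-e]$ for $\lambda-2q$ consecutive values of $j$.
Lemma~\ref{lem:periodic} gives $\lambda-2q\le2e+D\le e+4D$, which contradicts
$\lambda>p+4D$.

Thus $p<2q$, and each unbordered rotation of $y$ occurs exactly once per period
of $Z$. All windows for a cut $c$ therefore occur around the same occurrence,
so $Y[c-h,c+q+h)$ is a factor of $Z$.

It remains to show that $y$ is narrow. Take two cuts that differ modulo $q$.
Shift the indices of $Y$ and $Z$ so that the cuts are $0$ and $a\in(0,q)$ and
\begin{align*}
 Z[j]&=Y[j]&&(-h\le j<q+h),\\
 Z[j+g]&=Y[j]&&(a-h\le j<a+q+h),
\end{align*}
where $g$ is chosen with $0<a+g<p$. If $g<0$, then $-g<a$ and
\[
 Y[q+g,q)=Z[q+g,q)=Y[q,q-g)=Y[0,-g).
\]
This is a border of $Y[0,q)$, which is impossible. Hence $g\ge0$.
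Exchanging the two cuts replaces $(a,g)$ by $(q-a,p-q-g)$, so also $g\le p-q$.
After such an exchange if necessary, we may assume that $g>0$.
Now $Z[j]=Z[j+g]$ for $a-h\le j<q+h$. Lemma~\ref{lem:periodic} gives
$q-a+2h\le2g+D$, and therefore
\[
 q-a\le2(p-q-h)+D=2(p-N)+D\le3D.\qedhere
\]
\end{proof}

The \emph{core} of a narrow root $y$ of length $q>6D$ is $y[3D,q-3D)$.
Let $\pi(y)$ be its least period. No position strictly inside the core is a cut.
Theorem~\ref{thm:cft} and Lemma~\ref{lem:periodic} therefore give
\begin{equation}\label{eq:core}
 2\pi(y)\le q\le3\pi(y)+7D.
\end{equation}

\begin{lemma}[The period of the core is inherited]\label{lem:inherit}
If $z$ is a narrow root of length $p>152D$ and $y$ is a parent of $z$,
then $\pi(y)=\pi(z)$.
\end{lemma}

\begin{proof}
Take $q$ and $h$ from Lemma~\ref{lem:parent}, put $h'=\min\{h,3D\}$, and write
\[
 F=Y[-h',q+h')=Z[c-h',c+q+h').
\]
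The least period of $F$ is $q>p/2$. We index its positions as in $Y$.
If $j$ is critical for $F$, then $j$ is a cut of $Y$ and $c+j$ is a cut of $Z$,
since otherwise a square of half-length at most $p/2$ would be centred there.
Hence $\|j\|_q\le3D$ and $\|c+j\|_p\le3D$.

We claim that $p-q\le9D$ and $\|c\|_p\le10D$.
If $h<3D$, then $p-q<4D$. Any critical position is within $3D$ of $0$ or $q$,
and the claim follows. If $h\ge3D$, Theorem~\ref{thm:cft} gives critical
positions $j_1\in(-3D,q-3D)$ and $j_2\in(3D,q+3D)$. Then $|j_1|\le3D$ and
$|j_2-q|\le3D$, so $\|c\|_p\le6D$. Since $z$ is narrow,
$\|j_2-j_1\|_p\le3D$. As $j_2-j_1\ge q-6D>3D$, we get
$q+6D\ge j_2-j_1\ge p-3D$. This proves the claim.

We may thus take $|c|\le10D$. The two cores then overlap in a factor $f$ of $Z$
with $|f|\ge q-|c|-6D\ge p-25D$. It has the periods $\pi=\pi(z)$ and
$\pi'=\pi(y)$, both at most $p/2$. If $|f|\ge\pi+\pi'$, then
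$\gcd(\pi,\pi')$ is a period of $f$, hence of both cores, and so $\pi=\pi'$.
Otherwise $g=|\pi-\pi'|<25D$. If $g>0$, the prefix of $f$ of length
$|f|-\max\{\pi,\pi'\}+g$ has period $g$. Lemma~\ref{lem:periodic} then gives
$p/2-25D\le2g+D<51D$, contrary to $p>152D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Suppose that $p_{z_0}>470D$. A parent of $z_0$ is narrow and longer than $235D$,
so its core has least period greater than $76D$ by~\eqref{eq:core}.
Let $z$ be a shortest narrow root with $\pi(z)>76D$. Then $p_z>152D$
by~\eqref{eq:core}, and Lemma~\ref{lem:inherit} gives a shorter such root.
\end{proof}

\subsection{Linear words}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $T$ have length $n$ and $S$ distinct squares, and put $\Delta=n-S$.
The dimensions of the cycle spaces add up to $\sum_{\ell=0}^{n-1}(d_\ell+1)=n$.
A root $z$ gives $K_z+1$ small circuits. Let $R$ be the number of roots, and put
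\[
 U=n-\sum_z(K_z+1),\qquad V=\sum_z(K_z-s_z).
\]
Then $U,V\ge0$ and $\Delta=R+U+V\ge1$. By Lemma~\ref{lem:private}, at most $U$
orders are not spanned. By~\eqref{eq:slack}, $M_z\le2p_z+2V$ for every root.
So Proposition~\ref{prop:short} applies to every root with $D=2(U+V)+1$.
Inequality~\eqref{eq:slack} also gives $s_z\le p_z+(K_z-s_z)$, whence
$S\le470RD+V$. Since $2R+D=2\Delta+1\le3\Delta$, we have $RD\le9\Delta^2/8$.
Therefore $n=S+\Delta\le529\Delta^2+2\Delta\le(24\Delta)^2$.
\end{proof}

\section{Circular words with many squares}\label{sec:structure}

From now on $T=W$, and $\Delta=3n/2-S([w])$ is the \emph{deficit} of $w$.
Note that $2\Delta$ is an integer.

\subsection{The deficit}

Put $k=n/m$. The squares of $[w]$ with half-length at least $m$ number
$m\lfloor k/2\rfloor$, and their Lyndon root has length
$m$~\cite[Lemma~3.1]{hamai}. Every other square has a Lyndon root $z$ with
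$p_z<m$ and $2p_z<n$; for $k=1$, this is because no rotation of $w$ is a square.
In the rest of the paper, sums over $z$ range over the roots with $2p_z<n$.
Such a root is \emph{counted} at the orders $p_z,\ldots,M_z$, and $b_\ell$ is
the number of roots counted at order $\ell$. Then
\[
 S([w])=m\lfloor k/2\rfloor+\sum_zs_z,\qquad \sum_zK_z=\sum_\ell b_\ell .
\]
We have $b_\ell\le d_\ell+1$, and $b_\ell=0$ for $\ell>\ell^*$.
An order $\ell\le\ell^*$ is \emph{good} if $(d_\ell,b_\ell)$ is $(1,2)$ or $(2,3)$,
and \emph{bad} otherwise. Good orders are spanned.
Following~\cite{hamai}, we call the orders with $(d_\ell,b_\ell)=(1,2)$
\emph{exceptional}.

\begin{lemma}[Few bad orders]\label{lem:few}
Let $D\ge1$ be an integer. Suppose that fewer than $D$ orders are bad, that their
values $d_\ell$ sum to at most $3D$, and that $M_z\le2p_z+D$ whenever $2p_z<n$.
Then $m=O(D)$.
\end{lemma}

\begin{proof}
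By Proposition~\ref{prop:short}, every root with $2p_z<n$ has $p_z\le470D$ and
$M_z\le941D$. All good orders thus lie in $[1,941D]$, and
$m-1=\sum_\ell d_\ell\le2\cdot941D+3D$.
\end{proof}

\begin{lemma}[Nonprimitive words]\label{lem:nonprimitive}
If $w$ is nonprimitive, then $\Delta=\Omega(n)$.
\end{lemma}

\begin{proof}
We have $b_\ell\le2d_\ell$ at every order. For $k\ge3$ this gives
$S([w])\le m\lfloor k/2\rfloor+2m\le n$. For $k=2$,
\[
 \Delta=2+\sum_\ell(2d_\ell-b_\ell)+\sum_z(K_z-s_z).
\]
A bad order contributes at least $\max\{1,d_\ell/2\}$, and~\eqref{eq:slack} gives
$M_z\le2p_z+2\Delta$. Lemma~\ref{lem:few} applies with $D=2\Delta$.
\end{proof}

Now let $w$ be primitive. We recall the weighting of~\cite[Section~4]{hamai} and
keep track of its error terms. At an exceptional order $\ell$, the walk read
from $W$ is a concatenation of the two counted circuits. Their lengths sum to
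less than the least period $n$, so they cannot alternate forever. One of them
is traversed twice in a row, and its root satisfies $M_z\ge\ell+p_z$.
Among the roots counted at $\ell$ with this property, \emph{choose} a shortest one.
Let $t_z$ be the number of orders at which $z$ is chosen, and put
\[
 \eta_z=K_z-s_z-\frac{t_z}2,\qquad
 e_\ell=\begin{cases}0&\text{if $\ell$ is exceptional,}\\
                     \frac32d_\ell-b_\ell&\text{otherwise.}\end{cases}
\]
Since $\sum_\ell d_\ell=n-1$, we obtain
\begin{equation}\label{eq:deficit}
 \Delta=\frac32+\sum_\ell e_\ell+\sum_z\eta_z .
\end{equation}
We have $e_\ell\ge\max\{1/2,d_\ell/6\}$ at bad orders, and $e_\ell=0$ at all others.
The orders at which $z$ is chosen lie in $[p_z,M_z-p_z]$, which contains
$\max\{0,K_z-p_z\}$ integers. Hence~\eqref{eq:slack} gives
\begin{equation}\label{eq:eta}
 2\eta_z\ge\bigl|\{\ell\in[p_z,M_z-p_z]:\ell\text{ is not exceptional}\}\bigr|.
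\end{equation}
All terms in~\eqref{eq:deficit} are therefore nonnegative. In particular, at most
$2\Delta$ orders are bad, and their values $d_\ell$ sum to at most $6\Delta$.

Let $L$ be the last exceptional order, or $0$ if there is none.
By~\eqref{eq:eta}, every root with $2p_z<n$ satisfies
\begin{equation}\label{eq:life}
 M_z\le p_z+\max\{p_z,L\}+2\Delta.
\end{equation}
Lemma~\ref{lem:few} with $D=L+2\Delta+1$ now yields
\begin{equation}\label{eq:Llarge}
 n=O(L+\Delta).
\end{equation}

\subsection{Orders above a figure eight}

Let $\Gamma_W(\ell_0)$ be a figure eight with loops $A,B$ at the vertex $v$.
The walk read from $W$ is a bi-infinite word in $A$ and $B$, which we call the
\emph{code}. Both $AB$ and $BA$ occur in it. For a word $\xi$ in the loops,
$|\xi|$ denotes its number of arcs. One least period of the code has $m$ arcs.

For $\ell>\ell_0$, the factors of $W$ of length $\ell$ correspond to the subwalks
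of the code with $\ell-\ell_0$ arcs. Thus $d_\ell$ is the number of these subwalks
that are \emph{special}, meaning that they end at $v$ and can be continued in the
code by either loop.

If a root $z$ is present at order $\ell_0$, then $C_z(\ell_0)$ is a primitive
circular word in $A$ and $B$, the \emph{projection} of $z$. The projection
determines $z$. The root is present at order $\ell\ge\ell_0$ exactly when every
subwalk with $\ell+1-\ell_0$ arcs of the repeated projection occurs in the code.
Conversely, the first letters of the arcs of a primitive circular word in $A,B$
form a primitive word. We write $M_A$, $s_A$, and so on for the quantities
attached to the root of a loop $A$.

The following step is familiar from the Rauzy graphs of Sturmian words~\cite{ar}.

\begin{lemma}[The next figure eight]\label{lem:step}
Suppose that $AA$ occurs in the code and $BB$ does not.
For $\ell_0<\ell\le\ell_0+|A|$, we have $d_\ell=1$, and the two elementary circuits
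correspond to $A$ and $AB$. In this range, the graph is a figure eight exactly
when $\ell=\ell_0+|A|$. Its code is obtained by treating each $AB$ as one letter.
\end{lemma}

\begin{proof}
Consider a subwalk with $\ell-\ell_0\le|A|$ arcs that ends at $v$. If its last arc
belongs to $B$, it is not special. Otherwise it is a suffix of $A$ and is special.
So $d_\ell=1$. This suffix occurs exactly at the end of each $A$, and the returns
to it are $A$ and $BA$. It can be preceded by two different arcs only when it is
the whole of $A$, and in that case it can.
\end{proof}

\subsection{Three blocks}

We call $w$ a \emph{three-block word} if it is primitive and, for some $L$, the
graph $\Gamma_W(L)$ is a figure eight with loops $X,Y$ of lengths $p<q\le L$
whose code has the period
\[
 Y\cdot YX^i\cdot YX^j\quad\text{or}\quad Y\cdot YX^j\cdot YX^i,
 \qquad1\le i<j,\quad(i+j)p<q.
\]
Then $n=3q+(i+j)p<4q$. For any figure eight at order $L$ with loop lengths $p,q$,
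we have $P_{L+1}=p+q$. We put
\begin{equation}\label{eq:delta}
 \delta=p+q-L-1=1+\sum_{\ell=0}^{L}(d_\ell-1)\ge\sigma-1\ge1 .
\end{equation}
If $q\le L$, then also $\delta<p$.

\begin{proposition}[Words of small deficit]\label{prop:structure}
There is a constant $\gamma>0$ such that every word with $\Delta\le\gamma n$ is a
three-block word. Here $L$ is its last exceptional order, $p\le4\Delta$, and
$jp\le10\Delta$.
\end{proposition}

\begin{proof}
For small $\gamma$, Lemma~\ref{lem:nonprimitive} shows that $w$ is primitive.
By~\eqref{eq:Llarge}, we may assume that $L$ exceeds any fixed multiple of $\Delta$.

\emph{Step 1: the graph at order $L$ is a figure eight.}
Otherwise every vertex has indegree one or outdegree one, so every walk with two
arcs spells a factor of $W$. Both roots counted at $L$ are then present at $L+1$.
Only one arc enters the vertex of outdegree two, so $d_{L+1}=1$.
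This makes $L+1$ exceptional, a contradiction.
Call the loops $X,Y$, with lengths $p\le q$. Both are counted, so $q\le L$ and
$2q<n$. Their common vertex begins with a rotation of each root, so $p\ne q$.

Since $p+q<n$, a period of the code has at least three letters. Hence
$n-p-q\ge\max\{p,q-p\}\ge q/2>L/4$. On the other hand,
\begin{equation}\label{eq:tail}
 n-p-q=\sum_{\ell>L}d_\ell\le2(\ell^*-L)+6\Delta.
\end{equation}
So $\ell^*\ge L+100\Delta$. Any $2\Delta+1$ consecutive orders up to $\ell^*$ include
a good one, and good orders above $L$ have $d_\ell=2$ and $b_\ell=3$.

\emph{Step 2: $p\le4\Delta$.}
Take a good order $\ell$ with $L<\ell\le L+2\Delta+1=p+q-\delta+2\Delta$.
At least one of its three roots has a projection that uses both loops.
So $p+q\le\ell$, which gives $\delta\le2\Delta$. If two projections use both loops,
one of them has at least $2p+q$ arcs, and then $p\le2\Delta$.
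Otherwise the root of $Y$ is counted at $\ell$, so $YY$ occurs in the code.
Then $M_Y\ge L+q$ and $K_Y\ge L+1$. By Lemma~\ref{lem:count} and~\eqref{eq:phi},
\[
 K_Y-s_Y\ge\min\{L+1-q,q\}=p-\delta.
\]
Also $t_Y\le L+1-q=p-\delta$. Hence $\Delta\ge\eta_Y\ge(p-\delta)/2$, and
$p\le4\Delta$. In particular, $L-4\Delta\le q\le L$.

\emph{Step 3: there are three gaps.}
Call $g\ge0$ a \emph{gap} of a word in the loops if $YX^gY$ occurs in it.
If $X^g$ occurs in the code, then
$L+(g-1)p\le M_X\le L+p+2\Delta$ by~\eqref{eq:life}. So $gp\le10\Delta$.

Let $z$ be counted at an order above $L+20\Delta$. Every subwalk of its repeated
projection with at most $20\Delta$ arcs occurs in the code. So the projection
contains some number $c\ge1$ of letters $Y$, its gaps are gaps of the code, and
\begin{equation}\label{eq:c}
 cq\le p_z\le c(q+10\Delta).
\end{equation}
Take a good order $\ell\in(L+20\Delta,L+22\Delta+1]$. Its three roots have $c=1$,
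so the code has at least three distinct gaps. For each gap $g$ except the largest,
the last $\ell-L$ arcs of $YX^g$ form a special walk. This walk starts inside $Y$
and so determines $g$. Since $d_\ell=2$, there are exactly three distinct gaps.

\emph{Step 4: each gap occurs once per period.}
Suppose that some order $\ell\in(2L+40\Delta,2L+42\Delta+1]$ is good.
By~\eqref{eq:life} and~\eqref{eq:c}, a root with $c=1$ has $M_z\le2L+22\Delta$,
and a root with $c\ge3$ is longer than $\ell$. So the three counted roots have
$c=2$. Their projections are primitive and distinct, so they are the words
$YX^gYX^{g'}$ for the three pairs of distinct gaps. Their subwalks with
$\ell+1-L>q+40\Delta$ arcs occur in the code. Hence each gap is followed, somewhere
in the code, by each of the other two.

For a gap $g$, let $g'$ be the smaller of the other two. The last $\ell-L$ arcs of
$YX^gYX^{g'}$ form a special walk. It starts inside the first $Y$, because
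$q+20\Delta<\ell-L\le2q$, so it determines $g$. This gives $d_\ell\ge3$,
a contradiction.

No order in this interval is good, so $\ell^*\le2L+42\Delta$. Now~\eqref{eq:tail}
gives $n\le3L+O(\Delta)<4q$. A period of the code therefore has exactly three
letters $Y$, and its three gaps are distinct.

\emph{Step 5: the smallest gap is zero.}
Otherwise $XX$ occurs and $YY$ does not. By Lemma~\ref{lem:step}, $d_{L+p}=1$, and
the two elementary circuits at that order have lengths $p$ and $p+q\le L+p$.
Both are counted, since $n\ge3q+6p$. So $L+p$ is exceptional, contrary to the
choice of $L$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first estimate the deficit of a three-block word. This determines $i$, $j$,
and $\delta$ for an extremal word. We then count the squares exactly for these
values and optimise $p$.

\subsection{The deficit of a three-block word}

\begin{lemma}[The longest roots]\label{lem:long}
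In a three-block word, $M_X=L+(j-1)p$, $s_X=\phi(p,q+(j-1)p-\delta)$, and $s_Y=q$.
The number of squares whose Lyndon root is longer than $L$ is
\[
 2q+(i+1)(p-\delta)-(j-i)p.
\]
\end{lemma}

\begin{proof}
The longest subwalk of the code that stays on $X$ is $X^j$. It contains the
subwalks of $X^\Z$ with $\lambda$ arcs in all $p$ phases exactly when
$\lambda\le(j-1)p+1$. This gives $M_X$. Since $X^j$ spells a factor of length
$M_X+p\le n$, Lemma~\ref{lem:count} gives $s_X$.
The walk $YY$ spells a factor of length at least $3q$, and $4q>n$, so $s_Y=q$.

Let $z$ be the Lyndon root of a square, with $p_z>L$. Since $2p_z<n<4q$, its
projection is $YX^g$ for some $g\ge1$. All its squares in $[w]$ have half-length
$\lambda=q+gp$. Each lies in a maximal interval on which $W$ agrees with a shift
of $z^\Z$. Only the common vertex of the loops has a choice of arcs. The interval
is therefore spelled by a maximal common factor $\xi$ of the code and
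$(YX^g)^\Z$. It contains $\max\{0,L+|\xi|-2\lambda+1\}$ occurrences of these squares.

If $\xi$ contains no $Y$, this number is zero. If $\xi=X^aYX^b$, then $a,b\le g$ and
\[
 L+|\xi|-2\lambda+1=p-\delta-(2g-a-b)p.
\]
This is positive only for $a=b=g$. By maximality, both adjacent gaps of the code
then exceed $g$. That happens once per period for each $1\le g<i$, and gives
$p-\delta$ occurrences each time.

If $\xi$ contains two letters $Y$, then $g\in\{i,j\}$. The neighbouring gaps differ
from $g$, and $\xi$ is $YX^gYX^i$ or its reverse. This happens once per period for
each of the two values, and gives $L+1-(g-i)p$ occurrences.

For each $g$, we have found at most $\lambda$ consecutive occurrences, so the squares
are distinct. They have length at most $2(q+jp)<n$. Adding the counts and using
$L+1=q+p-\delta$ proves the lemma.
\end{proof}

Put $\kappa_{i,j}=(4j-i-3)/2$. Then $\kappa_{1,2}=2$ and $\kappa_{2,3}=7/2$, while
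$\kappa_{i,j}\ge4$ for all other pairs $1\le i<j$.

\begin{lemma}[A lower bound on the deficit]\label{lem:lower}
If $\Delta\le\gamma n$, then the parameters in Proposition~\ref{prop:structure} satisfy
\[
 \Delta^2\ge4\kappa_{i,j}\,\delta\,(q-3p)\ge4\kappa_{i,j}\,\delta\,(n/3-19\Delta).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the number of orders in $[p,L]$ that are not exceptional. We show that
\begin{equation}\label{eq:nu}
 \nu\ge\delta(q/p-3)\qquad\text{and}\qquad\Delta\ge\kappa_{i,j}\,p+\nu.
\end{equation}
These imply $\Delta^2\ge4\kappa_{i,j}p\nu\ge4\kappa_{i,j}\delta(q-3p)$.
The remaining inequality follows from $(i+j)p\le20\Delta$ and $p\le4\Delta$.

Let $\ell\in[2p,L]$ be exceptional. One of its circuits belongs to the root of $X$;
call it $C$. The other has some length $\lambda\le\ell$. The arcs outside $C$ form
a path $Q$ with $P_{\ell+1}-p\ge\ell+2-p>\ell/2$ arcs.

Let $F$ be the word of length $L+q$ spelled by $Y$. It begins and ends with the
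common vertex $v$ of the loops, which has period $p$. The arcs $F[t,t+\ell+1)$ for
$0\le t<q$ form a circuit of $\Gamma_W(\ell)$ that starts on $C$.
For $t<L-\ell$, they lie inside $v$ and belong to $C$. The arcs with $t=L-\ell$ and
$t=q-1$ do not have period $p$, because $Y$ extends $v$ by different letters from
$X$ on both sides. These are thus the first and last arcs outside $C$.
They delimit $\ell-(L-q)\le\ell$ arcs, so $Q$ is traversed exactly once and has
$\ell-(L-q)$ arcs. Consequently
\[
 \lambda\equiv q\pmod p,\qquad 0\le\ell-\lambda\le L-q=p-1-\delta.
\]
Exceptional orders in $[2p,L]$ therefore avoid $\delta$ residues modulo $p$.
This proves the first part of~\eqref{eq:nu}.

For the second part, note that among the roots of length at most $L$, only those
of $X$ and $Y$ are counted above $L$. Summing $s_z=K_z-t_z/2-\eta_z$ gives
\[
 \sum_{p_z\le L}s_z\le\frac32(p+q-1)-\sum_{\ell\le L}e_\ell
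 +(M_X-L-\eta_X)+(M_Y-L-\eta_Y).
\]
By~\eqref{eq:delta}, at most $\delta-1$ orders up to $L$ have $d_\ell\ge2$. So at least
$\nu-\delta+1$ orders up to $L$ are bad, and $\sum_{\ell\le L}e_\ell\ge(\nu-\delta+1)/2$.
By~\eqref{eq:eta} and Lemma~\ref{lem:long}, $2\eta_X\ge\nu+(j-2)p$, so
$M_X-L-\eta_X\le(jp-\nu)/2$. The root of $Y$ is never chosen, because $X$ is shorter
and $M_X\ge L+p$. Hence $M_Y-L-\eta_Y=s_Y-(L+1-q)=q-(p-\delta)$.
Adding the longer roots from Lemma~\ref{lem:long}, we get
\[
 S([w])\le\frac92q+\Bigl(\frac32+2i-\frac j2\Bigr)p-\nu-\Bigl(i-\frac12\Bigr)\delta-2.
\]
Subtracting this from $3n/2=9q/2+3(i+j)p/2$ completes the proof of~\eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alphabet}]
Put $C=\max\{19,1/(3\gamma)\}$. Every word satisfies
$\Delta^2\ge8(\sigma-1)(n/3-C\Delta)$. For $\Delta\le\gamma n$, this follows from
Lemma~\ref{lem:lower} and~\eqref{eq:delta}. For $\Delta>\gamma n$, the right-hand
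side is at most zero. Therefore $\Delta+4C(\sigma-1)\ge\sqrt{8(\sigma-1)n/3}$.
\end{proof}

\subsection{An exact count}

The short squares in the next lemma are those of a Sturmian word, and their
dependence on a continued fraction is classical; see~\cite{dl}.
We derive the form that we need from Lemma~\ref{lem:step}.

\begin{lemma}[Three-block words with $\delta=1$]\label{lem:exact}
A three-block word with $\delta=1$ and $j=i+1$ is binary, has $p\ge2$ and
$\gcd(p,q)=1$, and satisfies
\[
 \Delta=\kappa_{i,i+1}\,p+E(q+ip,p)+\frac52.
\]
Such a word exists for all $i\ge1$ and all coprime $p\ge2$ and $q>(2i+1)p$.
\end{lemma}

\begin{proof}
We have $p>\delta=1$. By~\eqref{eq:delta}, $d_\ell=1$ for all $\ell\le L$.
So $w$ is binary, and $\Gamma_W(0)$ is a figure eight with loop lengths $1,1$.
At a figure eight of order $\ell_0<L$, the equality $d_{\ell_0+1}=1$ says that exactly
one of $AA$ and $BB$ occurs. We can therefore apply Lemma~\ref{lem:step} repeatedly
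until we reach order $L$. Each step replaces the loop lengths $(\alpha,\beta)$ at order
$\alpha+\beta-2$ by $(\alpha,\alpha+\beta)$. This is the subtractive Euclidean algorithm
for $p,q$ run backwards, so $p$ and $q$ are coprime.

If $s_z>0$ and $p_z\le L$, then $C_z(p_z)$ is elementary, so $z$ is the root of one
of the loops in this sequence. The loop $B$ discarded in a step has
$M_B=\alpha+\beta-2$ and $K_B=\alpha-1$. One traversal of it spells a factor of length
$M_B+\beta\le n$, so $s_B=\phi(\beta,\alpha-1)$ by Lemma~\ref{lem:count}.
The discarded loops thus contribute $G(p,q)$ squares, where $G$ is the symmetric
function on coprime pairs given by
\[
 G(1,1)=0,\qquad G(\alpha,\alpha+\beta)=G(\alpha,\beta)+\phi(\beta,\alpha-1).
\]
Put $a=q+ip$ and $H(\alpha,\beta)=G(\alpha,\alpha+\beta)$. The recursion gives
$G(p,a)=G(p,q)+i(p-1)$. By Lemma~\ref{lem:long},
\[
 S([w])=G(p,q)+\phi(p,a-1)+3q+(i+1)(p-1)-p=H(a,p)+3q-1.
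\]
We claim that, for coprime $\alpha>\beta\ge1$,
\begin{equation}\label{eq:H}
 H(\alpha,\beta)=\frac32(\alpha-1)+\beta-E(\alpha,\beta).
\end{equation}
By~\eqref{eq:phi},
$\phi(\beta,\alpha-1)=(\alpha+\beta-1-\|\alpha-\beta-1\|_{2\beta})/2$.
For $\beta=1$ we have $G(\alpha,1)=0$, and~\eqref{eq:H} follows.
For $\beta\ge2$, write $\alpha=t\beta+r$ with $0<r<\beta$. Then
\[
 H(\alpha,\beta)=\phi(\beta,\alpha-1)+(t-1)(\beta-1)+H(\beta,r),
\]
and~\eqref{eq:H} follows by induction from~\eqref{eq:E}.
Substituting~\eqref{eq:H} and $n=3q+(2i+1)p$ gives the stated deficit.

To construct a word, start from $Y\cdot YX^i\cdot YX^{i+1}$, with letters $X,Y$ of
weights $p,q$. Replace each occurrence of the heavier letter by $AB$, where $A$ is
the lighter letter and $B$ is a new letter whose weight is the difference.
Repeat until both weights are one, and call the resulting binary word $w$.
After each replacement, the circular word contains $AA$ but not $BB$.
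By Lemma~\ref{lem:step}, applied once per replacement, $\Gamma_W(p+q-2)$ is a figure
eight with the prescribed code. A least period of this code has $|w|$ arcs, so $w$
is primitive. Finally, $q\le p+q-2$ because $p\ge2$.
\end{proof}

\paragraph*{Example.}
For $i=1$, $p=2$, and $q=7$, the construction gives
$w=(\word{ab})^3\word a\,(\word{ab})^4\word a\,(\word{ab})^5\word a$, of length $27$.
Here $E(9,2)=6$, so $\Delta=25/2$ and $S([w])=28$. Indeed, the Lyndon roots of
lengths $1,2,3,5,7,9,11$ account for $1,4,1,1,7,8,6$ squares.

\subsection{Choosing the period}

Take $\kappa$, $a_p$, and $c_n$ from Theorem~\ref{thm:main}. Put $i=1$ if $3\mid n$,
and $i=2$ otherwise. Then $\kappa=\kappa_{i,i+1}$, $n=3a_p-(i-1)p$, and
$c_n=2\sqrt{\kappa/3}$. Call $p$ \emph{admissible} if it satisfies the conditions
in the theorem.

\begin{lemma}[The minimum in the formula]\label{lem:optimise}
For large $n$, admissible values exist, and
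\[
 \min_p\bigl(\kappa p+E(a_p,p)\bigr)=c_n\sqrt n+n^{1/4+o(1)}.
\]
\end{lemma}

\begin{proof}
For an admissible $p$, put $r=a_p\bmod p$ and $\rho=\min\{r,p-r\}\ge1$.
Each step of~\eqref{eq:E} adds at least $\lfloor\alpha/\beta\rfloor-1/2>0$.
The first step adds at least $n/(3p)+\rho/2-O(1)$. The second step, if $\rho=r$, or
the third, if $\rho<r$, adds at least $p/\rho-O(1)$. Hence
\[
 \kappa p+E(a_p,p)\ge\kappa p+\frac n{3p}+\sqrt{2p}-O(1)\ge c_n\sqrt n+\Omega(n^{1/4}).
\]
The last inequality uses $\kappa p+n/(3p)\ge c_n\sqrt n$ when $p\ge\sqrt n/10$, and
$n/(3p)>3\sqrt n$ otherwise.

For the upper bound, suppose that $n=hp+3r$ with $h\equiv4-i\pmod6$, $0<r<p$, and
$\gcd(p,n)=1$. Then $a_p$ is an odd multiple of $p$ plus $r$, and it is coprime to $p$.
So $\|a_p-p-1\|_{2p}\le r$. Since $H\ge0$, equation~\eqref{eq:H} gives
$E(r,p\bmod r)\le3r$. Two steps of~\eqref{eq:E} therefore yield
\begin{equation}\label{eq:Eupper}
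 E(a_p,p)\le\frac n{3p}+O\Bigl(r+\frac pr\Bigr).
\end{equation}

Put $p_*=\sqrt{n/(3\kappa)}$. Choose $p_1\in[p_*,p_*+6)$ coprime to $6$, with
$p_1\equiv-n\pmod3$ if $i=2$. Choose $h_1\in[3\kappa p_*+1,3\kappa p_*+7)$ with
$h_1\equiv4-i\pmod6$. Then $h_1p_1-n=\Theta(\sqrt n)$. For an integer $x\ge1$, put
$p=p_1+12x$ and $h=h_1-36\kappa x$. The congruences are preserved, so
$r=(n-hp)/3$ is an integer, and
\[
 3r=432\kappa x^2+(36\kappa p_1-12h_1)x-(h_1p_1-n),
\]
where the coefficient of $x$ is $O(1)$. The first $x$ with $r\ge n^{1/4}$ is
$x_0=\Theta(n^{1/4})$. Near $x_0$, each increase of $x$ raises $r$ by $\Theta(n^{1/4})$.

Let $\omega$ be the number of primes dividing $n$, and put $J=4^\omega+1$. The divisor
bound gives $J=n^{o(1)}$. By inclusion and exclusion over the primes other than $2$
and $3$, at least $J2^{-\omega}-2^\omega>0$ of the values $x_0\le x<x_0+J$ give
$\gcd(p,n)=1$. For such a value, $p$ is admissible, $p=p_*+O(n^{1/4})$, and
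$n^{1/4}\le r\le n^{1/4+o(1)}$. Since
\[
 \kappa p+\frac n{3p}=c_n\sqrt n+\frac{\kappa(p-p_*)^2}{p}=c_n\sqrt n+O(1),
\]
inequality~\eqref{eq:Eupper} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large. For each admissible $p$, Lemma~\ref{lem:exact} with $q=a_p-ip$ gives
a word of length $n$ and deficit $\kappa p+E(a_p,p)+5/2$. So $\CS(n)$ is at least
the stated value.

Now let $w$ attain $\CS(n)$. By Lemma~\ref{lem:optimise}, its deficit is at most
$(c_n+o(1))\sqrt n$. By Proposition~\ref{prop:structure}, it is a three-block word,
say with gaps $0,i',j'$. Lemma~\ref{lem:lower} gives
$\kappa_{i',j'}\delta\le\kappa+o(1)$. Both $\kappa_{i',j'}\delta$ and $\kappa$ are
multiples of $1/2$, so $\kappa_{i',j'}\delta\le\kappa$.

If $3\mid n$, this forces $(i',j')=(1,2)$ and $\delta=1$. If $3\nmid n$, the pair
$(1,2)$ is impossible, since it gives $n=3q+3p$. Then $(i',j')=(2,3)$ and $\delta=1$.
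In both cases Lemma~\ref{lem:exact} shows that $w$ is binary, that $a_p=q+ip$ is
coprime to $p$, and that $\Delta=\kappa p+E(a_p,p)+5/2$. Also
$2\le p\le\Delta/\kappa<\sqrt n$, so $p$ is admissible.
This proves the exact formula, and Lemma~\ref{lem:optimise} gives the expansion.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines $\CS(n)$ for large $n$, and its proof describes the
words that attain it. We have not computed the length from which the formula holds.
The threshold that our estimates would give is very large, and it would be interesting
to know the true one.

For linear words, Theorem~\ref{thm:linear} gives the order of the second term but not
its coefficient. In particular, it does not prove the bound
$\lceil n+1-\sqrt n-\log_2\sqrt n\,\rceil$ conjectured by Brlek and Li~\cite{bl-log}.
Does the difference between $n$ and the maximum, divided by $\sqrt n$, have a limit?
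Hamai's question on higher powers in circular words~\cite{hamai} also remains open.

\section*{Use of generative AI}
The arguments and the text were produced by Claude (Anthropic).
The proofs have not been refereed or checked by computer.

\end{document}
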